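# Nonlinearly Stable Inflation after Curvature Bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed universe with one canonical scalar field can bounce, inflate and settle into a vacuum with a small cosmological constant, and that this whole history is nonlinearly stable without any symmetry assumption. The solutions have bounded curvature and are causally geodesically complete in both time directions. The result holds for a broad class of plateau potentials. The permitted size of the perturbations does not depend on the shape of the potential, on the number of e-folds or on the final vacuum energy. We also give an explicit anisotropy bound, with an optimal constant, that guarantees the bounce. A rational potential in our class agrees with the current constraints on $n_s$ and $r$.

## I. Introduction

Positive spatial curvature can reverse a contraction without violating the null energy condition (NEC), and a scalar field can then drive inflation [1–4]. Kagirov [1] reconstructed a Lagrangian for such a history from a chosen scale factor. In that work stability means positivity of the coefficients in the quadratic action, together with a numerical test within the FLRW class. Anisotropy is assumed to remain small.

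More recently, Easson [5] constructed a geodesically complete FLRW model with a bounce, plateau inflation and a final de Sitter vacuum. He followed the linear modes $3\le n\le60$ numerically through the bounce and inflation. Bramberger and Lehners [6] studied homogeneous anisotropic bounces. They derived local conditions for a bounce and found that these do not prevent a later recollapse.

Nonlinear stability is known for expansion driven by a constant vacuum energy or by a positive nondegenerate minimum of the potential [7–9]. Combined with continuous dependence on the data, such theorems can give a stable neighbourhood of an individual complete solution. They give no control of that neighbourhood as inflation becomes long and the final vacuum energy becomes small, which is the regime of interest. They therefore leave the question of fine tuning open.

We prove stability for the full Einstein equations in a neighbourhood whose size is **independent of these parameters**. The proof covers the bounce, the plateau, the exit, the oscillations and the final vacuum. We work with ordinary plateau potentials, and not with the particular reconstructed potentials of [1, 5].

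The method combines three existing ideas:

- a Maxwell-like tetrad form of the Einstein equations [10, 11];
- the separate-universe picture [12], for which we prove error bounds;
- shrinking coordinates that damp high derivatives, as used in the theory of shock formation [13].

Section II gives the equations and the basic estimate. Section III contains the anisotropy bound and the stability theorem. Section IV treats the observables, and Section V concludes.

## II. Scalar field in a closed universe without symmetry

### A. Equations of motion

We take

$$
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12R-\tfrac12(\nabla\phi)^2-V(\phi)\Big],\qquad M_{pl}=1 .
$$

The NEC holds identically. We write the metric on $\mathbb R\times S^3$ as $g=-dt^2+h_t$. Let $e_0=\partial_t$, and let $e_I=E_I^i\partial_i$ be an orthonormal spatial frame, parallel along $e_0$. Define

$$
\nabla_{e_I}e_0=k_{IJ}e_J,\quad g(\nabla_{e_I}e_J,e_B)=\epsilon_{JBA}\Gamma_{IA},\quad \Pi=\dot\phi,\quad \psi_I=e_I\phi .
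$$

Split $k_{IJ}=H\delta_{IJ}+\sigma_{IJ}$ with $\sigma$ traceless. Every solution of the field equations satisfies (Appendix A)

$$
\begin{aligned}
\dot k_{IJ}+\epsilon_{IAB}\,e_A\Gamma_{BJ}&=-3H\sigma_{IJ}-\tfrac12\big(|\sigma|^2+\Pi^2+|\psi|^2\big)\delta_{IJ}+\psi_I\psi_J+\Gamma*\Gamma,\\
\dot\Gamma_{IJ}-\epsilon_{IAB}\,e_Ak_{BJ}&=-H\Gamma_{IJ}+\sigma*\Gamma+\Pi*\psi,\\
\dot\Pi-e_I\psi_I&=-3H\Pi-V'(\phi)+\Gamma*\psi,\\
\dot\psi_I-e_I\Pi&=-k_{IJ}\psi_J,\\
\dot\phi=\Pi,\qquad \dot E_I^i&=-k_{IJ}E_J^i .
\end{aligned}\tag{1}
$$

A star denotes a bilinear expression with constant coefficients. The Hamiltonian constraint is

$$
3H^2=V+\tfrac12\big(\Pi^2+|\psi|^2+|\sigma|^2-\bar R\big),\tag{2}
$$

where the spatial scalar curvature $\bar R$ is a sum of terms $e\Gamma$ and $\Gamma*\Gamma$.

System (1) is symmetric hyperbolic. Its principal part is $\partial_t+\mathcal A^Ie_I$, with constant symmetric matrices $\mathcal A^I$ that do not act on $\phi$ or $E$. No coefficient is singular at $H=0$.

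We use two standard facts, writing $\mathsf H^s$ for Sobolev spaces.

**(F1)** Smooth data on a compact manifold that satisfy the constraints have a smooth local development [14]. For a short time it can be written in the gauge above.

**(F2)** If a smooth solution of a quasilinear symmetric hyperbolic system on a compact 3-manifold is bounded in $\mathsf H^4$ on a finite interval $[0,T)$, then all its higher norms are bounded there [15].

We use (1) only to estimate true solutions, so we need no separate proof that it propagates the constraints.

### B. Perturbations along a worldline

Fix a point $x_0\in S^3$ and a chart around it. Introduce shrinking coordinates

$$
y=\frac{x-x_0}{\varrho(t)},\qquad \dot\varrho=-\omega\varrho,\qquad \tilde E=\frac E\varrho,
$$

where $\omega>0$ is constant and $y$ ranges over the unit ball $\mathbb B$. For $U=(k,\Gamma,\Pi,\psi,\phi,\tilde E)$, system (1) becomes

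$$
\partial_tU+\omega\,y^i\partial_iU+\mathcal A^I\tilde E_I^i\partial_iU=F(U).\tag{3}
$$

Here $F$ is the right side of (1), with $\omega\tilde E$ added in the last equation. We use the Euclidean norm of $(k,\Gamma,\Pi,\psi,\ell\phi,\tilde E)$, with a weight $\ell>0$. The matrices $\mathcal A^I$ are symmetric for every $\ell$.

Let $u=U(t,0)$, and let $w=(\sigma,\Gamma,\psi,\tilde E)$ at $y=0$. Put

$$
Z^2=|\partial U(t,0)|^2+\sum_{2\le|\alpha|\le4}\|\partial^\alpha U\|^2_{L^2(\mathbb B)},\qquad D=Z+|w| .
$$

The quantity $D$ measures the departure from a flat FLRW universe near the worldline. At $y=0$ the shear and the field gradient are at most $D$, and the spatial curvature is $O(D^2)$.

Let $\mu$ be the largest eigenvalue of the symmetric part of the Jacobian $F'(u)$. Time derivatives of norms are understood as upper right derivatives.

**Lemma.** *Let $0<\omega\le\frac12$ and $H\ge0$ at $y=0$. Suppose that $|V^{(j)}|\le b$ for $1\le j\le5$ within distance $1$ of $\phi(t,0)$. There are $c_0,C>0$, depending only on $b$ and $\ell$, such that whenever $D\le c_0\omega$,*

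$$
\dot D\le\Big[\max\big(\mu-\tfrac\omega2,\ \omega-H\big)+C\big(D+|\Pi|\big)\Big]D .\tag{4}
$$

*Moreover, at $y=0$,*

$$
\dot\Pi=-3H\Pi-V'+O(D^2),\quad \dot H=-\tfrac12\Pi^2+O(D^2),\quad 3H^2=V+\tfrac12\Pi^2+O(D^2).\tag{5}
$$

The proof is in Appendix B. We also need the form of $F'(u)$, which can be read off from (1). Up to terms $O(D+|\Pi|)$ it is block diagonal:

$$
H:\ 0,\qquad \sigma:\ -3H,\qquad \Gamma,\psi:\ -H,\qquad \tilde E:\ \omega-H,\qquad (\ell\phi,\Pi):\ \begin{pmatrix}0&\ell\\-V''/\ell&-3H\end{pmatrix}.\tag{6}
$$

## III. Construction of the model

### A. Potential

We take $V=\Lambda+W(\phi)$ with $\Lambda>0$. We call a smooth function $W$ a *plateau potential* if:

1. $W(0)=0$, $W''(0)=m^2>0$, and $\phi W'(\phi)>0$ for $\phi\ne0$;
2. as $\phi\to+\infty$, $W\to3$ and $W^{(j)}\to0$ for $1\le j\le5$.

The height $3$ is a choice of the unit of length, since a constant rescaling of $g$ rescales $V$. In these units the Hubble rate on the plateau is close to $1$. Examples are the Starobinsky potential, the T- and E-models, and $W=3\phi^2/(\phi^2+M^2)$.

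### B. Anisotropy during contraction and the BKL instability

Far out on the plateau the potential is almost constant. We therefore first consider $V\equiv3$ and left-invariant data on $S^3=SU(2)$, that is, Bianchi IX models. Let $a$ be the radius of the round sphere with the same volume, so that $H=\dot a/a$.

**Definition.** A *reference bounce* is a Bianchi IX solution with $V\equiv3$ that exists for all $t$ and has $a\to\infty$ as $t\to\pm\infty$. We choose any of its slices as $t=0$ and normalize $\phi(0)=0$.

Put

$$
K_s=\tfrac12\big(|\sigma|^2+\Pi^2\big),\qquad K_c=\frac3{a^2}-\frac{\bar R}2,\qquad K=K_s+K_c .
$$

Thus $K$ is the kinetic energy of the field plus the energy of shear and curvature anisotropy.

We have $K_c\ge0$. Indeed, if $A_1,A_2,A_3$ are the squared principal radii, then $a^6=A_1A_2A_3$ and

$$
\bar R=\frac{2}{a^6}\Big(2\sum_{i<j}A_iA_j-\sum_iA_i^2\Big).
$$

By Schur's inequality and the arithmetic–geometric mean inequality, the bracket is at most $3a^4$.

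The constraint and the Raychaudhuri equation read

$$
3H^2+\frac3{a^2}=3+K,\qquad \frac{\ddot a}a=1-\frac23K_s .\tag{7}
$$

Differentiating the first equation and using the second gives $\dot K=-2HK-4HK_s$. Hence

$$
\frac d{dt}(a^2K)=-4Ha^2K_s,\qquad \frac d{dt}(a^6K)=4Ha^6K_c .\tag{8}
$$

The next statement adapts Wald's argument [16] to the bounce itself.

**Proposition.**

*(a) Data with $H=0$ and $K<3/2$ generate a reference bounce. The constant $3/2$ cannot be increased.*

*(b) Data with $H\le0$, $a^2>2/3$ and $a^6K<4/9$ evolve to data as in (a).*

*(c) For every reference bounce, $\sigma,\Pi,\Gamma,E\to0$ and $H\to\pm1$ as $t\to\pm\infty$, and $\phi$ is bounded.*

*Proof.* A bound on $K$ bounds $k$ and $\Pi$ by (7). The equations for $\Gamma$ and $E$ are then linear with bounded coefficients. So the solution continues as long as $K$ is bounded.

(a) At $t=0$ we have $\ddot a>0$. While $H\ge0$, the energy $K$ does not increase, by (8). Hence $\ddot a/a\ge1-\frac23K(0)>0$ for all $t>0$, and $a\to\infty$. The same argument applies to the past. Round data with $H=\sigma=0$ and $\Pi^2/2=3/2$ give the Einstein static universe, so the constant is optimal.

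(b) While $H\le0$, equation (8) gives $a^6K\le C_0$, where $C_0<4/9$ is the initial value. At $a^2=2/3$, equation (7) would give $3H^2\le\frac{27}8C_0-\frac32<0$. Thus $a^2>2/3$ and $K\le\frac{27}8C_0<\frac32$. It follows that $\ddot a$ has a positive lower bound, and $H$ reaches zero in finite time.

(c) At some time $a>1$ and $H>0$. From then on, $H^2\ge1-a^{-2}$ keeps $H$ bounded away from zero, and (8) gives $K=O(a^{-2})$. So $H\to1$, while $\sigma$ and $\Pi$ decay exponentially. Equations (1) now give $\Gamma,E\to0$ and a finite limit for $\phi$. The past is identical. ∎

At $H=0$, condition (a) says that $K$ is less than **one third** of the curvature term $3/a^2$. This makes the anisotropy requirement of [1] quantitative. The local condition of [6] is $K_s<3/2$, and adding $K_c$ turns it into a sufficient condition for a global bounce.

### C. Absence of fine tuning

We measure data by the $\mathsf H^4(S^3)$ norm of $(k,\Gamma,\Pi,\psi,\phi,E)$, with $E$ expressed in a fixed left-invariant basis. Put

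$$
\mathcal S(\phi)=\sup_{\phi'\ge\phi}W'(\phi'),\qquad H_\Lambda=\sqrt{\Lambda/3}.
$$

The function $\mathcal S$ is positive and nonincreasing, and tends to zero as $\phi\to\infty$.

**Theorem.** *Fix a reference bounce. There are positive constants $\delta,\Lambda_0,L,t_1$, depending only on it, with the following property. For every plateau potential $W$ there is $c_W>0$ such that, if*

$$
0<\Lambda\le\Lambda_0,\qquad \mathcal S_b:=\mathcal S(\phi_b-L)\le\frac{c_W}{|\ln\Lambda|},\tag{9}
$$

*then all smooth data that satisfy the constraints for $V=\Lambda+W$ and lie within $\delta$ of the reference data, with $\phi$ shifted by $\phi_b$, generate a solution with these properties.*

1. *It exists on $\mathbb R\times S^3$ and is timelike and null geodesically complete in both directions. The frame components of its curvature are bounded by a constant depending only on the reference bounce.*
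2. *It contracts in every direction at every point for $t\le-t_1$. It expands in every direction at every point for $t\ge t_1$.*
3. *After $t_1$, every comoving worldline inflates for at least $1/(2\mathcal S_b)$ e-folds, and then leaves the plateau.*
4. *From then on, the flat Friedmann equations (5) hold along the worldline with $D\le e^{-1/(16\mathcal S_b)}$. As $t\to\infty$, we have $\phi,\Pi,D\to0$ and $H\to H_\Lambda$.*

*The time reverses of 3 and 4 hold in the past.*

The radius $\delta$ is independent of $W$, $\Lambda$ and $\phi_b$. Condition (9) only asks that the bounce take place far enough out on the plateau, and it holds for all large $\phi_b$.

The logarithm in (9) is to be expected. The oscillating field redshifts like dust, so the usual estimate requires about $\frac16|\ln\Lambda|$ e-folds to avoid recollapse even in FLRW.

The theorem covers many data without symmetry. For example, take a round reference bounce with $H=\sigma=0$ and $6<\bar R<9$ at $t=0$. Let $h$ be *any* metric sufficiently close to its metric in $\mathsf H^6$, and set

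$$
k=0,\qquad\phi=\phi_b,\qquad\Pi=\sqrt{\bar R[h]-2V(\phi_b)} .
$$

Both constraints hold exactly. For small $\Lambda$ and large $\phi_b$, these data lie within $\delta$ of the shifted reference data.

### D. Proof of the theorem

The equations are invariant under $(t,k,\Pi)\to(-t,-k,-\Pi)$, so it suffices to treat $t\ge0$. Steps 1–4 are a priori estimates on the maximal interval $[0,T)$ on which the solution exists in our gauge. Step 5 shows that $T=\infty$.

Let $\eta>0$ be a small numerical constant, fixed in Step 2. Take $\Lambda_0\le\eta/2$, small enough that $|\ln\Lambda|\ge1$. Choose $\phi_1>1$ so that

$$
|V-3|+\sum_{j=1}^5|V^{(j)}|\le\eta\qquad\text{for }\phi\ge\phi_1-1 .\tag{10}
$$

Let $L=3+\sup_t|\phi_{\rm ref}|$. By making $c_W$ small we can make $\phi_b-L$ as large as we wish. In particular we assume $\phi_b-L\ge\phi_1$.

**Step 1: the bounce.** Around each $x_0$ use the left translate of one fixed chart. Take $\varrho(t_1)=1$, $\omega=\frac12$ and $\ell=1$.

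In the reference solution, all variables except the chart components of $E$ are constant in space. By Proposition (c) we can choose $t_1$ so that this solution has $D,|\Pi|\le\eta/2$ and $H>\frac12$ at $t_1$, for every $x_0$.

Let $\Delta$ be the difference between our solution and the shifted reference solution. Subtracting the two copies of (1) gives a symmetric hyperbolic system for $\Delta$. Since the reference solution is smooth, the standard energy estimate gives

$$
\frac d{dt}\|\Delta\|_{\mathsf H^4}\le C\big(\|\Delta\|_{\mathsf H^4}+\varepsilon_b\big),\qquad \varepsilon_b=\sum_{j=1}^5\ \sup_{\phi\ge\phi_b-L}|W^{(j)}| .
$$

This holds on $[0,t_1]$ while $\Delta$ is small, with $C$ depending only on the reference bounce.

Choose $\delta$ small, and then $c_W$ so small that $\varepsilon_b\le\delta$. Gronwall's inequality gives, at $t_1$ and for every $x_0$,

$$
D\le\eta,\qquad|\Pi|\le\eta,\qquad H>0,\qquad\phi\ge\phi_b-L+2 .
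$$

This fixes $\delta$ without reference to $W$, $\Lambda$ or $\phi_b$. From now on we fix $x_0$ and evaluate $H,\phi,\Pi$ at $y=0$.

**Step 2: the plateau.** Let $t_2$ be the first time after $t_1$ at which $\phi=\phi_1$. In this step all constants $C$ are numerical, by (10).

Suppose that $D,|\Pi|\le2\eta$ on an initial part of $[t_1,t_2]$. Then (5) and continuity give $|H-1|\le C\eta$. By (6),

$$
\mu\le\tfrac12\big(\sqrt{10}-3\big)+C\eta\le\tfrac1{12}+C\eta .
$$

The bracket in (4) is therefore at most $-\frac16+C\eta$. For small $\eta$, equations (4) and (5) give

$$
D\le\eta\,e^{-(t-t_1)/8},\qquad \frac d{dt}|\Pi|\le-2|\Pi|+W'(\phi)+CD^2 .\tag{11}
$$

Since $W'\le\eta$, the second inequality preserves $|\Pi|\le\eta$ when $\eta$ is small. The assumed bounds are thus improved, and (11) holds up to $t_2$. By (5) we also have $\dot H+H^2>0$, so the worldline inflates.

The field cannot stay on the plateau forever. Suppose it did. Since $W'>0$, the positive part of $\Pi$ would decay exponentially by (5) and (11). So $\phi$ would remain in a compact interval, on which $W'$ has a positive minimum. Then (5) would eventually force $\Pi$ below a negative constant, which is a contradiction.

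Let $t'\le t_2$ be the first time at which $\phi=\phi(t_1)-1$. On $[t_1,t']$ we have $W'\le\mathcal S_b$. Integrating (11) gives

$$
2\le2\int_{t_1}^{t'}|\Pi|\,dt\le\eta+\mathcal S_b\,(t'-t_1)+4C\eta^2 .
$$

For small $\eta$ this yields

$$
t_2-t_1\ge1/\mathcal S_b,\qquad D(t_2)\le e^{-1/(8\mathcal S_b)} .\tag{12}
$$

Since $H\ge\frac12$, this proves statement 3.

**Step 3: the exit.** From now on constants may depend on $W$, but not on $\Lambda$, $\phi_b$ or $x_0$. Put $q=\frac12\Pi^2+W(\phi)$, and let $q_0>0$ be a small constant fixed in Step 4.

Consider the flat Friedmann flow

$$
\dot\phi=\Pi,\qquad\dot\Pi=-\sqrt{3(\Lambda+q)}\,\Pi-W'(\phi),\qquad0\le\Lambda\le\Lambda_0 .\tag{13}
$$

Along it $\dot q=-\sqrt{3(\Lambda+q)}\,\Pi^2\le0$, so $\Pi$ is bounded. If $|\phi|\ge1$ and $\phi\Pi>0$, then

$$
\frac{d|\Pi|}{d|\phi|}\le-\sqrt{3\min W(\pm1)},
$$

so $\phi$ is bounded too. The only invariant subset of $\{\Pi=0\}$ is the origin. By LaSalle's principle, every orbit tends to it.

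The set $\{\phi=\phi_1,\ |\Pi|\le\eta,\ 0\le\Lambda\le\Lambda_0\}$ is compact. Hence there is a time $T_W$ after which all orbits starting in it have $q<q_0/2$. Until that time they stay in a fixed compact set.

Let $t_3$ be the first time after $t_2$ at which our solution has $q=q_0$. While $q\ge q_0$ and $D$ is small, (5) keeps $H$ bounded away from zero and differs from (13) by $O(D^2)$. While $(\phi,\Pi)$ remains near the compact set above, (4) gives $\dot D\le CD$.

By (12), $D(t_2)$ is as small as we wish when $c_W$ is small. Gronwall's inequality and continuity then give

$$
t_3\le t_2+T_W,\qquad D\le Ce^{-1/(8\mathcal S_b)}\quad\text{on }[t_2,t_3].\tag{14}
$$

**Step 4: oscillations and the final vacuum.** At $t_3$ switch to $\omega=H_\Lambda/2$ and $\ell=m$, keeping $\varrho$ continuous. This changes $D$ by a bounded factor.

Choose $q_0$ so small that $q\le2q_0$ implies $\phi W'\ge m^2\phi^2/2$ and makes $q$ comparable to $\phi^2+\Pi^2$. Suppose that

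$$
q\le2q_0,\qquad D\le c_1H_\Lambda,\tag{15}
$$

with $c_1\le c_0/2$ small. Then (5) gives

$$
\tfrac34H_\Lambda\le H\le1,\qquad H\ge c\,(H_\Lambda+\sqrt q),\qquad|\dot H|\le CH .
$$

Set $Q=q+\varepsilon H\phi\Pi$. For small $\varepsilon>0$ we have $0.9\,q\le Q\le1.1\,q$. By (5),

$$
\dot Q\le-H\Big[(3-\varepsilon)\Pi^2+\tfrac12\varepsilon m^2\phi^2-C\varepsilon|\phi\Pi|\Big]+CD^2\sqrt q .
$$

The bracket is at least $cQ$ when $\varepsilon$ is small. Hence $\xi=\sqrt Q$ satisfies

$$
\dot\xi\le-c\,(H_\Lambda+\xi)\,\xi+CD^2 .\tag{16}
$$

With $\ell=m$, the off-diagonal entries in (6) cancel in the symmetric part, up to $O(\xi)$. Thus $\mu\le C(\xi+D)$. Also $\omega-H\le-\omega/2$. Equations (4) and (16) now give

$$
\frac d{dt}\ln D\le-\frac{H_\Lambda}4+C_1(\xi+D),\qquad
\frac d{dt}\ln(H_\Lambda+\xi)\le-c\,\xi+\frac{CD^2}{H_\Lambda}.
$$

Take $p=C_1/c$, so that the terms linear in $\xi$ cancel. For small $c_1$ we obtain

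$$
\frac d{dt}\ln\big[D\,(H_\Lambda+\xi)^p\big]\le-\frac{H_\Lambda}8 .
$$

Together with (14), this yields

$$
D(t)\le C\,H_\Lambda^{-p}\,e^{-1/(8\mathcal S_b)}\,e^{-H_\Lambda(t-t_3)/8}.\tag{17}
$$

So the oscillations amplify $D$ by at most a power of $\Lambda$. By (9), for small $c_W$,

$$
C\,H_\Lambda^{-p}\,e^{-1/(8\mathcal S_b)}\le e^{-1/(16\mathcal S_b)}\le\tfrac12c_1H_\Lambda .
$$

Moreover, (16) and (17) give $\xi(t)\le\xi(t_3)+Cc_1^2$, which keeps $q$ strictly below $2q_0$ for small $c_1$.

Both bounds in (15) hold at $t_3$ and are improved, so they persist. If $T=\infty$, then (16), (17) and (5) give $\xi,D\to0$ and $H\to H_\Lambda$. This proves statement 4.

**Step 5: global existence and completeness.** Suppose that $T<\infty$. Steps 1–4 bound the $\mathsf H^4$ norm of the solution up to time $T$ on a chart ball of radius $e^{-T/2}$ about every $x_0$. Finitely many such balls cover $S^3$.

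By (F2), the solution converges smoothly as $t\to T$. The frame stays nondegenerate because $k$ is bounded, and the limiting data satisfy the constraints. By (F1) the solution extends beyond $T$, a contradiction. Hence $T=\infty$.

In Steps 2–4 we have $|\sigma|\le D<H$. So $k$ is positive definite everywhere for $t\ge t_1$, which is statement 2.

Along a future-inextendible causal geodesic, $t\to\infty$, because the slices are compact. Let $\lambda$ be its affine parameter and $v$ its spatial velocity. For $t\ge t_1$,

$$
\frac{d^2t}{d\lambda^2}=-k_{IJ}v^Iv^J\le0 .
$$

Thus $t$ grows at most linearly in $\lambda$, and so $\lambda\to\infty$.

Finally, the curvature components are polynomials in $k,\Gamma,\Pi,\psi,V,ek$ and $e\Gamma$. Step 1 bounds these up to $t_1$. Afterwards $D\le1$, $q\le4$ and $H\le2$, which bounds them by numerical constants. This proves statement 1. ∎

## IV. Observables

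The value $\phi_1$ can be chosen as large as we wish, at the cost of decreasing $c_W$. We choose it well above the field values at which the observable modes leave the horizon. By statement 4, these modes are then generated on a flat FLRW background, up to exponentially small errors. Their spectra follow from the usual slow-roll formulas with the Bunch–Davies vacuum. This approximation is separate from the theorem.

An exact power law $a\propto t^n$ gives $r=16/n$ for modes that leave the horizon well inside that stage. For the exponents used in [1] this exceeds $0.26$, which is one reason to use a plateau.

Restoring Planck units, consider the known potential [17]

$$
V=\Lambda+V_0\frac{\phi^2}{\phi^2+M^2}.
$$

It satisfies the assumptions of Section III A. Put $s=\phi^2/M^2$ and neglect $\Lambda$. The slow-roll parameters are

$$
\epsilon_V=\frac2{M^2s(1+s)^2},\qquad\eta_V=(1-3s)\,\epsilon_V .
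$$

Inflation ends at $s_e(1+s_e)^2=2/M^2$, and

$$
N_*=\frac{M^2}8\big[(1+s)^2-(1+s_e)^2\big],\qquad n_s=1-2(2+3s)\,\epsilon_V,\qquad r=16\,\epsilon_V .
$$

Table I evaluates these formulas.

**Table I.** First-order slow-roll predictions.

| $M^2$ | $N_*$ | $n_s$ | $r$ |
|---|---|---|---|
| 1 | 50 | 0.9692 | 0.0042 |
| 1 | 52 | 0.9704 | 0.0039 |
| 1 | 55 | 0.9720 | 0.0036 |
| 1/2 | 55 | 0.9722 | 0.0025 |

The combined CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI data gives $n_s=0.9728\pm0.0029$ [18]. Every row lies within $1.3\sigma$ of both values of $n_s$. The amplitude $A_s=2.1\times10^{-9}$ fixes $V_0\sim10^{-10}$, so the bounce lies far below the Planck scale.

## V. Conclusions

We have shown that a curvature bounce followed by plateau inflation and a graceful exit is stable under the full Einstein equations. All sufficiently small scalar, vector and tensor perturbations are allowed, with their nonlinear interactions. Their permitted size does not shrink as inflation becomes longer or as the final vacuum energy becomes smaller. The homogeneous anisotropy need not be small: together with the kinetic energy of the field, it may carry any fraction below one third of the energy at the bounce.

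The result has three limitations.

- We do not compute $\delta$ or $c_W$ numerically, and we do not treat large inhomogeneities.
- The tolerance refers to a slice at a fixed time from the bounce. We do not claim that generic data in the remote contracting past lead to a bounce.
- The theorem is classical and involves one field. Quantum diffusion on the plateau and the decay of the inflaton are not included.

## Appendix A: Derivation of the evolution equations

Bars denote spatial quantities, and $\theta=3H$. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The field equations are $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}$ and $\Box\phi=V'$.

The commutator $[e_0,e_I]=-k_{IJ}e_J$ gives the equations for $E$ and $\psi$. The wave equation gives the equation for $\Pi$.

**Equation for $k$.** The ADM equation in our frame is

$$
\dot k_{IJ}+\theta k_{IJ}+\bar R_{IJ}=\psi_I\psi_J+V\delta_{IJ}.
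$$

From the definition of $\Gamma$,

$$
g\big(\bar R(e_A,e_B)e_C,e_D\big)=\epsilon_{CDJ}\,(e_A\Gamma_{BJ}-e_B\Gamma_{AJ})+\Gamma*\Gamma .
$$

In three dimensions the Einstein tensor is the double dual of the curvature:

$$
\bar G_{IJ}=\tfrac14\epsilon_{IAB}\epsilon_{JCD}\,g\big(\bar R(e_A,e_B)e_C,e_D\big)=\epsilon_{IAB}\,e_A\Gamma_{BJ}+\Gamma*\Gamma .
$$

Insert $\bar R_{IJ}=\bar G_{IJ}+\frac12\bar R\,\delta_{IJ}$ and eliminate $\bar R$ by (2). The potential cancels, and the first equation of (1) follows.

**Equation for $\Gamma$.** Since $\nabla_{e_0}e_\mu=0$,

$$
g\big(R(e_0,e_I)e_A,e_B\big)=\epsilon_{ABJ}\big(\dot\Gamma_{IJ}+k_{IC}\Gamma_{CJ}\big).
$$

By pair symmetry and the Codazzi equation, the left side equals $\bar\nabla_Ak_{BI}-\bar\nabla_Bk_{AI}$. Thus

$$
\dot\Gamma_{IJ}+k_{IC}\Gamma_{CJ}=\mathcal C_{JI},\qquad \mathcal C_{JI}:=\epsilon_{JAB}\bar\nabla_Ak_{BI}.
$$

The momentum constraint $\bar\nabla_Ik_{IC}-e_C\theta=\Pi\psi_C$ is equivalent to $\mathcal C_{JI}-\mathcal C_{IJ}=\epsilon_{JIC}\,\Pi\psi_C$. We use it to replace $\mathcal C_{JI}$ by $\mathcal C_{IJ}$. The connection terms in $\bar\nabla k$ vanish on the trace part of $k$, so they have the form $\sigma*\Gamma$. This gives the second equation of (1).

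The two curls act on the same index with opposite signs, as in Maxwell's equations. Hence the principal part is symmetric.

## Appendix B: Proof of the Lemma

The embedding $\mathsf H^2(\mathbb B)\subset L^\infty(\mathbb B)$ and the mean value theorem give

$$
\|U-u\|_\infty+\|\partial U\|_\infty+\|\partial^2U\|_\infty+\|\partial U\|_{\mathsf H^3}\le CZ .\tag{18}
$$

In particular $\|\tilde E\|_\infty\le CD$. For small $c_0$, the field stays within distance $1$ of its central value, and the matrix $\omega+\mathcal A^I\tilde E_I^iy_i$ is nonnegative on $\partial\mathbb B$.

**Derivatives of orders 2 to 4.** Let $f=\partial^\alpha U$ with $|\alpha|=j\in\{2,3,4\}$. Differentiating (3) gives

$$
\partial_tf+\omega y^i\partial_if+j\omega f+\mathcal A^I\tilde E_I^i\partial_if=F'(u)f+\mathcal R_\alpha,
$$

where

$$
\mathcal R_\alpha=\partial^\alpha F(U)-F'(u)f-[\partial^\alpha,\mathcal A^I\tilde E^i_I]\,\partial_iU .
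$$

Each term of $\mathcal R_\alpha$ is bounded by a product of at least two factors, each of which is $U-u$ or a derivative of $U$ of order at most four. At most one factor has order above two. The coefficients involve only derivatives of $F$ of orders two to four, which are bounded in terms of $b$ and $\ell$. By (18), $\|\mathcal R_\alpha\|_{L^2}\le CZ^2$.

Multiply by $f$ and integrate over $\mathbb B$:

$$
\frac12\frac d{dt}\|f\|^2\le\Big[\big(\tfrac32-j\big)\omega+\mu+CZ\Big]\|f\|^2+CZ^2\|f\|-\frac12\oint_{\partial\mathbb B}f\cdot\big(\omega+\mathcal A^I\tilde E_I^iy_i\big)f .
$$

The boundary term is nonpositive, and $(\frac32-j)\omega\le-\omega/2$.

**First derivatives.** At $y=0$, differentiating (3) once and using (18) gives

$$
\frac d{dt}\partial U=\big(F'(u)-\omega\big)\partial U+O\big(|w|Z+Z^2\big).
$$

Adding the estimates for all orders, we obtain

$$
\dot Z\le\big(\mu-\tfrac\omega2+CD\big)Z .\tag{19}
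$$

**Central values.** At $y=0$, every derivative term in (3) contains $\tilde E$ and is $O(|w|Z)$. The equations for $\sigma,\Gamma,\psi,\tilde E$ have linear coefficients $-3H,\,-H,\,-H,\,\omega-H$. Their other terms are $O(|w|^2+|\Pi||w|)$. Since $H\ge0$,

$$
\frac d{dt}|w|\le\big[\omega-H+C(D+|\Pi|)\big]|w| .
$$

Adding this to (19) proves (4). The equation for $\Pi$, the trace of the equation for $k$, and the constraint (2), all evaluated at $y=0$, give (5). ∎
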